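# Bounded Geometry and Geodesic Completeness for Sobolev Metrics on Spaces of Immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study curvature-weighted Sobolev metrics on the space of immersions of a closed $m$-manifold into $\mathbb R^d$. For every integer $k>m/2+1$ we give a local, reparametrization-invariant metric of order $k$ with bounded geometry: it is complete, and its curvature and injectivity radius obey bounds depending only on $m$ and $k$. Shape space is then an Alexandrov space with curvature bounded below. At the critical order $k=m/2+1$ we prove that geodesics exist for all time, in every even dimension. In contrast, the constant coefficient metrics on plane curves have unbounded curvature.

## 1. Introduction

Sobolev metrics were introduced on spaces of curves [19] and of higher dimensional immersions [1, 2] to remove the pathologies of the $L^2$-metric, whose geodesic distance on shape space vanishes and whose curvature is unbounded [17, 18]. They are used to compare and average shapes, so one wants to know how far their geodesics extend and on what scale they are unique.

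Bruveris, Michor and Mumford [9] proved geodesic completeness for constant coefficient metrics of order at least 2 on plane curves, and Bruveris [8] proved metric completeness. Bauer, Maor and Wirth [5] obtained completeness for mean curvature weighted metrics of order at least 3 on surfaces. They conjectured the same for suitable weights in every dimension $m$ and every order $k>m/2+1$.

The estimates in these papers hold on metric balls, with constants depending on the center and the radius. They give no bound on the curvature or the injectivity radius of the whole space. Our main result is that such bounds hold for a suitable metric.

**Theorem 1.1.** *Let $M$ be a closed connected manifold of dimension $m$, let $k>m/2+1$ be an integer, and let*
$$
G_f(h,h')=\sum_{|I|+(j-1)_+\le k-1}\ \int_M w_I^2\,\langle\nabla^jh,\nabla^jh'\rangle\,\mathrm{vol},
\qquad w_I=|\nabla^{i_1+1}f|\cdots|\nabla^{i_a+1}f| .
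$$
*Then $G$ is a smooth strong Riemannian metric on $\mathrm{Imm}^k(M,\mathbb R^d)$. There are positive constants $r,K_0,K_1,\dots$, depending only on $m$ and $k$, such that:*

1. *The space is metrically and geodesically complete.*
2. *The $n$-th covariant derivative of the curvature tensor has norm at most $K_n$. In particular all sectional curvatures lie in $[-K_0,K_0]$.*
3. *At every point the exponential map is a diffeomorphism from the ball of radius $r$ onto the metric ball of radius $r$. Two immersions at distance less than $r$ are joined by a unique minimizing geodesic.*
4. *Geodesics with smooth initial data, and the geodesics in (3) with smooth endpoints, consist of smooth immersions.*

Here $\mathrm{Imm}^k$ is the space of immersions of class $H^k$, and $\nabla$ and $\mathrm{vol}$ are induced by $f$. The sum runs over $j\ge0$ and all tuples $I=(i_1,\dots,i_a)$ of positive integers, including the empty one, with $|I|=\sum i_\alpha$. Since $\nabla^2f$ is the second fundamental form, the weights are products of derivatives of curvature. For curves and $k=2$ the metric is
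$$
G_c(h,h)=\int_{S^1}(1+\kappa^2)\big(|h|^2+|D_sh|^2\big)+|D_s^2h|^2\,ds .
$$

We define shape space as $\mathrm{Imm}^k/\mathrm{Diff}^k(M)$ with the quotient distance, identifying any orbits at distance zero.

**Corollary 1.2.** *Each component of shape space is a complete length space with curvature $\ge-K_0$ in the sense of Alexandrov.*

For a strong right-invariant metric on a diffeomorphism group, uniform bounds follow from homogeneity. Spaces of immersions are not homogeneous, and the bounds fail for the metrics of [9].

**Theorem 1.3.** *Let $n\ge2$, $a_j\ge0$ and $a_0,a_n>0$. The metric $\int\sum_{j=0}^na_j\langle D_s^jh,D_s^jh'\rangle\,ds$ has unbounded sectional curvature on every component of $\mathrm{Imm}^n(S^1,\mathbb R^2)$.*

Our estimates also reach the endpoint $k=m/2+1$, which the conjecture in [5] excludes. At this order the metric no longer controls $\|\nabla h\|_{L^\infty}$. For the following result it suffices to use the mean curvature $H$ as a weight, so we also consider
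$$
G^H_f(h,h')=\sum_{j=0}^k\int_M(1+|H|^2)^{k-1-(j-1)_+}\langle\nabla^jh,\nabla^jh'\rangle\,\mathrm{vol}.
$$

**Theorem 1.4.** *Let $m$ be even and $k=m/2+1$. For both $G$ and $G^H$, the geodesic with given smooth initial data exists for all time and remains smooth.*

For $k<m/2+1$ spheres collapse along geodesics in finite time; see Remark 5.3. Thus $k\ge m/2+1$ is the exact condition for $G$ to be geodesically complete for all $M$ of dimension $m$. The closest published result at the critical order that we know is the theorem of Bauer, Kolev and Preston [4] on the $H^{3/2}$-metric on $\mathrm{Diff}(S^1)$. For curves, [3] treats the orders above and below $3/2$.

The idea of combining curvature weights with the Michael–Simon inequality is taken from [5]. The new point is to use a family of weights that is closed under differentiation in space and under variation of $f$. Every derivative of the metric is then bounded by the metric itself, and no Sobolev constant has to be propagated along a path. Theorem 1.4 combines a logarithmic inequality of Brezis–Wainger type [7] with an argument of Beale–Kato–Majda type [6]. The bookkeeping of curvature terms follows the practice for geometric flows [12, 14].

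Two limitations should be stated. We do not settle the question, raised in [5], whether metrics without weights are complete in higher dimensions for all $k>m/2+1$. Theorem 1.3 shows only that the weights cannot be dropped from the curvature bound. We also do not treat fractional orders, and hence not the critical order for odd $m$.

## 2. Background Material and Notation

### The Space of Immersions

Let $f\in\mathrm{Imm}(M,\mathbb R^d)$ be a smooth immersion and $g=f^*\langle\cdot,\cdot\rangle$. The Levi-Civita connection $\nabla$ acts componentwise on $\mathbb R^d$-valued tensors. We have $|\nabla f|^2=m$ and $H=\Delta f$. By the Gauss equation the curvature tensor of $g$ is a contraction of $\nabla^2f\otimes\nabla^2f$.

We put $\omega=(1+|H|^2)^{1/2}$ and write $\|\cdot\|_p$ for the $L^p(\mathrm{vol})$-norm. Scalar inequalities are applied to tensors through $|\nabla|T||\le|\nabla T|$.

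### Notation

Unless stated otherwise, the constant in $\lesssim$ depends only on $m$ and on the orders and exponents involved. It never depends on $f$.

A *monomial* in $h_1,\dots,h_r$ is a contraction of a tensor product containing one factor $\nabla^{j_\alpha}h_\alpha$, $j_\alpha\ge0$, for each $\alpha$, and any number of factors $\nabla^if$, $i\ge1$. A factor with $j$ derivatives has *weight* $(j-1)_+$, and weights add.

We write $[h_1,\dots,h_r]_\sigma$ for any universal linear combination of monomials of weight at most $\sigma$. We write $[h]'_\sigma$ if, in addition, the factor containing $h$ has weight less than $\sigma$.

### Variational Formulae

Let $D_\xi$ denote the derivative with respect to $f$ in the direction $\xi$. Differentiating $g_{ab}=\langle\partial_af,\partial_bf\rangle$ and $g_{ce}\Gamma^e_{ab}=\langle\partial_a\partial_bf,\partial_cf\rangle$ in normal coordinates gives
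$$
\begin{aligned}
D_\xi g_{ab}&=\langle\nabla_a\xi,\nabla_bf\rangle+\langle\nabla_af,\nabla_b\xi\rangle,
\qquad D_\xi\mathrm{vol}=\langle\nabla\xi,\nabla f\rangle\,\mathrm{vol},\\
g_{ce}\,D_\xi\Gamma^e_{ab}&=\langle\nabla^2_{ab}\xi,\nabla_cf\rangle+\langle\nabla^2_{ab}f,\nabla_c\xi\rangle .
\end{aligned}
$$

**Lemma 2.1.** *We have $\nabla[h_1,\dots,h_r]_\sigma=[h_1,\dots,h_r]_{\sigma+1}$. For fixed $h_\alpha$ we have*
$$D_\xi[h_1,\dots,h_r]_\sigma=[h_1,\dots,h_r,\xi]_\sigma,$$
*and $\xi$ is differentiated at least once in each term.*

*Proof.* The first claim is the product rule. For the second, the formulae above read $D_\xi g=[\xi]_0$ and $D_\xi\Gamma=[\xi]_1$. By induction, $D_\xi\nabla^jx-\nabla^jD_\xi x$ is a sum of contractions of $\nabla^aD_\xi\Gamma\otimes\nabla^bx$ with $a+b=j-1$ and $b\ge1$. These have weight at most $j-1$. Apply this with $x=f$ and $x=h_\alpha$. ∎

### Sobolev Inequalities

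The Michael–Simon inequality [16] states that every Lipschitz function $v\ge0$ satisfies
$$
\|v\|_{m/(m-1)}\le C_m\int_M\big(|\nabla v|+|H|v\big)\,\mathrm{vol}. \tag{1}
$$
For $m=1$ the left side is $\|v\|_\infty$. In that case (1) follows from $\max v\le\min v+\int|D_sv|\,ds$ and Fenchel's inequality $\int|\kappa|\,ds\ge2\pi$.

**Lemma 2.2.** *Let $2\le p\le q<\infty$ and $1/p-1/q\le1/m$. Then*
$$\|v\|_q\lesssim\|\nabla v\|_p+\|\omega v\|_p .$$
*For $m=1$ this also holds with $q=\infty$.*

*Proof.* Call the right side $X$. For $m=1$ apply (1) to $v^p$ and interpolate.

Let $m\ge2$. By interpolation with $L^p$ we may assume that $\gamma=q(m-1)/m\ge p$. Applied to $v^\gamma$, inequality (1) gives
$$\|v\|_q^\gamma\lesssim X\,\|v\|_{(\gamma-1)p'}^{\gamma-1},$$
where $p'$ is the conjugate exponent. The assumptions imply $p\le(\gamma-1)p'\le q$. Hence $\|v\|_{(\gamma-1)p'}\le\max(X,\|v\|_q)$, and the claim follows. ∎

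**Lemma 2.3.** *Let $2\le m<s\le\infty$, $b>0$ and $\|\omega^{m/2}v\|_2\le b$. Then*
$$\|v\|_\infty\lesssim b+\|\nabla v\|_s .$$
*If also $\|\nabla v\|_m\le b$, then*
$$\|v\|_\infty\lesssim b\log\big(2+\|\nabla v\|_s/b\big).$$

*Proof.* Let $\mu(t)$ be the volume of $\{v>t\}$. Since $\int_{\{v>t\}}\omega^m\le b^2/t^2$, we have
$$
\mu(t)\le b^2/t^2,\qquad \int_{\{v>t\}}|H|\le(b/t)^{2/m}\mu(t)^{1-1/m}.
$$
Choose $t_0=Cb$ so that $\mu(t_0)\le1$ and $C_m(b/t_0)^{2/m}\le1/4$. Put
$$
a_i=\min\big(\|\nabla v\|_m,\ 2^{-i(1/m-1/s)}\|\nabla v\|_s\big).
$$

Suppose that $t\ge t_0$ and $\mu(t)\le2^{-i}$. Inequality (1) for $\min((v-t)_+,\tau)$ and Hölder's inequality give
$$
\tau\,\mu(t+\tau)^{1-1/m}\le(C_ma_i+\tau/4)\,2^{-i(1-1/m)} .
$$
Thus $\mu(t+\tau)\le2^{-i-1}$ whenever $\tau>4C_ma_i$. Iterating, we obtain
$$\|v\|_\infty\le t_0+4C_m\sum_{i\ge0}a_i,$$
which implies both statements. ∎

### Interpolation Inequalities

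Hamilton [12, Cor. 12.6] showed that on a closed Riemannian manifold every tensor $T$ satisfies
$$
\|\nabla^jT\|_{2n/j}\lesssim\|T\|_\infty^{1-j/n}\,\|\nabla^nT\|_2^{j/n},\qquad0\le j\le n, \tag{2}
$$
with a constant independent of the metric.

**Lemma 2.4.** *Let $n\ge1$, let $U>0$ satisfy $U\ge\|h\|_\infty+\|\nabla h\|_\infty$, and put*
$$y=\|\nabla^{n+1}h\|_2,\qquad z=\|\nabla^{n+1}f\|_2+\mathrm{Vol}(M)^{1/2}.$$
*Then, for every $\varepsilon>0$,*
$$
\|[h]_n\|_2\lesssim y+Uz,\qquad
\|[h,h]_n\|_2\lesssim U(y+Uz),\qquad
\|[h]'_n\|_2\le\varepsilon y+C_\varepsilon Uz .
$$

*Proof.* Consider a monomial with $r$ factors containing $h$, of total weight $\theta n$. Estimate each factor of weight $j$ in $L^{2n/j}$, using (2) with $T=\nabla h$ or $T=\nabla f$. If the weight of the monomial is less than $n$, complete Hölder's inequality with the constant function 1. This bounds the $L^2$-norm by
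$$CU^r(y/U)^\theta z^{1-\theta}.$$
Young's inequality gives the three estimates. In the last one we use $\theta\le1-1/n$. ∎

### Equivariant Maps

The following observation goes back to [11, Thm. 12.1].

**Lemma 2.5.** *Let $\Phi$ be a smooth map between open subsets of products of Sobolev spaces of functions on $M$. If $\Phi$ commutes with composition by smooth diffeomorphisms, then it maps smooth functions to smooth functions.*

*Proof.* Let $u$ be smooth, and let $\varphi_t$, $t\in\mathbb R^n$, be the composition of the flows of smooth vector fields $X_1,\dots,X_n$ for times $t_1,\dots,t_n$. Then $\Phi(u)\circ\varphi_t=\Phi(u\circ\varphi_t)$ is a smooth function of $t$ with values in the Sobolev space. Differentiating at $t=0$ shows that all iterated derivatives of $\Phi(u)$ lie in $L^2$. ∎

## 3. Sobolev Metrics with Curvature Weights

### The Space of Smooth Immersions

Both $G$ and $G^H$ are finite sums of terms
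$$
\int_M\langle Q(h),Q(h')\rangle\,\mathrm{vol},\qquad Q(h)=[h]_{k-1}. \tag{3}
$$
The only term containing $k$ derivatives of $h$ is the one with $Q(h)=\nabla^kh$. Both metrics are invariant under reparametrizations and Euclidean motions, and $G^H\lesssim G$. We write $\|h\|_f^2=G_f(h,h)$.

### The Space of Sobolev Immersions

Let $k>m/2+1$. In coordinates, a monomial of weight at most $k-1$ is a sum of products of two kinds of terms: a smooth function of $\partial f$, and derivatives of $\partial f$, $h_\alpha$ and $\partial h_\alpha$ of total order at most $k-1$. The functions being differentiated lie in $H^{k-1}$, and $k-1>m/2$. By the Sobolev multiplication theorem, each such monomial is a smooth map into $L^2$.

Hence $G$ extends to a smooth field of bilinear forms on the open set $\mathrm{Imm}^k\subset H^k(M,\mathbb R^d)$. By density the extension is invariant under $\mathrm{Diff}^k(M)$.

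### The Geodesic Equation

The rest of this section applies to either metric and any $k\ge1$. Define $L$ and $F$ by
$$
G_f(h,\xi)=\int_M\langle L_fh,\xi\rangle\,\mathrm{vol},\qquad
\tfrac12D_\xi G_f(h,h)=\int_M\langle F_f(h,h),\xi\rangle\,\mathrm{vol}.
$$
Integrating by parts in (3) and commuting derivatives, we find
$$
L_fh=(-1)^k\Delta^kh+[h]'_{2k-1}. \tag{4}
$$

By Lemma 2.1, the integrand of $D_\xi G_f(h,h)$ is $[h,h,\xi]_{2k-2}$. A factor $\nabla^j\xi$, $j\ge1$, carries weight $j-1$, and $j$ integrations by parts add at most $j$ to the weight of the other factors. Thus $F_f(h,h)=[h,h]_{2k-1}$.

With $h=f_t$ and $p=L_fh$, the geodesic equation is $\partial_t(p\,\mathrm{vol})=F_f(h,h)\,\mathrm{vol}$. Equivalently,
$$
p_t=F_f(h,h)-\langle\nabla h,\nabla f\rangle\,p=[h,h]_{2k-1}. \tag{5}
$$

### Local Well-Posedness

**Lemma 3.1.** *For smooth initial data, equation (5) has a unique local smooth solution. If $(f,p)$ converges in $C^\infty$ as $t\to T$, and the limit of $f$ is an immersion, then the solution extends beyond $T$.*

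*Proof.* Fix an integer $s>2k+m/2+1$. Monomials of weight at most $2k-1$ contain at most $2k$ derivatives of each argument, and $H^{s-2k}$ is an algebra. So $L$ and $F$ are smooth maps from $\mathrm{Imm}^s\times H^s$ to $H^{s-2k}$.

For smooth $f$ the operator $L_f$ is elliptic, self-adjoint and positive, hence an isomorphism $H^s\to H^{s-2k}$. The set $\mathcal U\subset\mathrm{Imm}^s$ on which $L_f$ is an isomorphism is open and invariant under reparametrizations.

Therefore $f_t=L_f^{-1}p$, together with (5), is a smooth ODE on $\mathcal U\times H^{s-2k}$. Its flow is equivariant, so it preserves smoothness by Lemma 2.5. Since $s$ may be taken arbitrarily large, uniqueness shows that smooth solutions are smooth in $t$ as well. The last claim follows by restarting the ODE at the limit. ∎

## 4. Bounds on Curvature and Injectivity Radius

In this section $k>m/2+1$ and $l=k-1$, so that $2l>m$. The following product estimate is the key step.

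**Lemma 4.1.** *For every smooth immersion $f$ and every $r\ge1$,*
$$
\|h\|_\infty+\|\nabla h\|_\infty\lesssim\|h\|_f,\qquad
\|[h_1,\dots,h_r]_l\|_2\lesssim\|h_1\|_f\cdots\|h_r\|_f .
$$

*Proof.* Let $N_a(q)$ be the maximum of $\|S\|_q$ over all tensors
$$S=\nabla^{i_1+1}f\otimes\dots\otimes\nabla^{i_b+1}f\otimes\nabla^jh,\qquad i_\alpha\ge1,$$
of weight at most $a$. By the definition of $G$, we have $N_a(2)\le\|h\|_f$ for $a\le l$.

If $S$ has weight at most $a$, then $|\nabla S|$ and $\omega|S|$ are bounded by sums of norms of such tensors of weight at most $a+1$. Put $q_a=2l/a$. Then
$$\frac1{q_{a+1}}-\frac1{q_a}=\frac1{2l}<\frac1m,$$
so Lemma 2.2 gives $N_a(q_a)\lesssim N_{a+1}(q_{a+1})$ for $1\le a<l$. As $q_l=2$, we obtain $N_a(q_a)\lesssim\|h\|_f$ for $1\le a\le l$.

Now let $S$ be $h$ or $\nabla h$. Then
$$\|\nabla S\|_{2l}\le N_1(2l)\lesssim\|h\|_f,\qquad
\|\omega^{m/2}S\|_2\le\|\omega^lS\|_2\lesssim\|h\|_f .$$
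Lemma 2.3, or Lemma 2.2 if $m=1$, gives $N_0(\infty)\lesssim\|h\|_f$. This is the first claim. By interpolation,
$$
N_a(q)\lesssim\|h\|_f\qquad\text{for }0\le a\le l,\quad 2\le q\le2l/a. \tag{6}
$$

Finally consider a monomial of weight $\sigma\le l$. Factors $\nabla f$ are bounded. Group all other factors containing $f$ with the factor containing $h_1$. The monomial is then bounded pointwise by $C|S_1|\cdots|S_r|$, where $S_\alpha$ is a tensor as above for $h_\alpha$, of weight $a_\alpha$, and $\sum a_\alpha=\sigma$.

If $\sigma>0$, apply Hölder's inequality with the exponents $2\sigma/a_\alpha$, which lie in the range of (6). If $\sigma=0$, estimate one factor in $L^2$ and the others in $L^\infty$. ∎

**Theorem 4.2.** *There are constants $C_n=C_n(m,k)$ such that for all $f\in\mathrm{Imm}^k$,*
$$
\big|D_{\xi_1}\cdots D_{\xi_n}G_f(h,h')\big|\le C_n\|\xi_1\|_f\cdots\|\xi_n\|_f\,\|h\|_f\,\|h'\|_f .
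$$

*Proof.* Let all data be smooth, and differentiate (3) $n$ times using Lemma 2.1. The variations of $g^{-1}$ and $\mathrm{vol}$ contribute only factors of weight zero.

Each resulting integrand is therefore a contraction of two monomials of weight at most $l$. One contains $h$, the other contains $h'$, and each $\xi_i$ occurs in exactly one of them. The Cauchy–Schwarz inequality and Lemma 4.1 give the estimate. The general case follows by density. ∎

In particular, along any segment $f+t\xi$ in $\mathrm{Imm}^k$,
$$
\big|\partial_t\|h\|_{f+t\xi}\big|\le\tfrac12C_1\|\xi\|_{f+t\xi}\,\|h\|_{f+t\xi}. \tag{7}
$$
For smooth $f$ the norm $\|\cdot\|_f$ is equivalent to the $H^k$-norm. Every $f\in\mathrm{Imm}^k$ is joined to a smooth immersion by such a segment, so by (7) the same holds at $f$. Thus $G$ is a strong metric.

**Lemma 4.3.** *There is $\varepsilon=\varepsilon(m,k)>0$ such that for every $f\in\mathrm{Imm}^k$ the set*
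$$B_f=\{f+\xi:\|\xi\|_f<\varepsilon\}$$
*consists of immersions, and*
$$
\tfrac12\|h\|_f\le\|h\|_{f'}\le2\|h\|_f\qquad\text{for all }f'\in B_f .
$$

*Proof.* The first estimate of Lemma 4.1 extends to $\mathrm{Imm}^k$ by density. Choose $\varepsilon$ so small that $C_1\varepsilon\le1/2$ and that $\|\xi\|_f<\varepsilon$ implies $\|\nabla\xi\|_\infty\le1/2$. Then $f+t\xi$ is an immersion for $0\le t\le1$.

Inequality (7) with $h=\xi$ gives $\|\xi\|_{f+t\xi}\le2\varepsilon$. For general $h$ it then gives $|\partial_t\log\|h\|_{f+t\xi}|\le1/2$. ∎

*Proof of Theorem 1.1.* We use $B_f$ as a chart, modelled on the Hilbert space $(H^k,G_f)$. In this chart $G$ is a function with values in the positive self-adjoint operators. By Theorem 4.2 and Lemma 4.3, this function, its inverse and each of its derivatives are bounded by constants depending only on $m$, $k$ and the order of the derivative. The same then holds for the Christoffel map $\Gamma$, defined by
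$$
2G(\Gamma(\xi,\eta),\zeta)=D_\xi G(\eta,\zeta)+D_\eta G(\xi,\zeta)-D_\zeta G(\xi,\eta).
$$

*(1)* A path from $f$ that leaves $B_f$ has length at least $\varepsilon/2$. The tail of a Cauchy sequence lies within distance $\varepsilon/8$ of one of its members $f$. Almost minimizing paths between the members of this tail stay in $B_f$, where lengths are comparable to lengths in the Hilbert norm. So the sequence converges in $B_f$.

The bounds on $\Gamma$ also give a uniform existence time for unit speed geodesics. Hence geodesics extend indefinitely.

*(2)* The curvature tensor and its covariant derivatives are finite sums of compositions of $\Gamma$ and its derivatives. No traces occur, so they satisfy uniform bounds.

*(3)* For $\|h\|_f\le r$, with $r=r(m,k)$ small, the solution of $f''=-\Gamma(f',f')$ with initial velocity $h$ stays in $B_f$ up to time 1. The linearized equation gives
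$$\|d(\exp_f)_h-\mathrm{Id}\|\le C\|h\|_f\le\tfrac12 .$$
So $\exp_f$ is a bi-Lipschitz diffeomorphism of this ball onto its image. By the Gauss lemma for Hilbert manifolds [15, Ch. VIII], radial geodesics are the unique minimizers, and the image of the open ball is the metric ball.

*(4)* Reparametrizations are isometries. Hence the maps
$$(f,h)\mapsto\exp_f(th),\qquad(f_0,f_1)\mapsto\exp_{f_0}^{-1}(f_1)$$
are equivariant. They are smooth, the second on the set $\{\mathrm{dist}(f_0,f_1)<r\}$. Now apply Lemma 2.5. ∎

*Proof of Corollary 1.2.* Curvature $\ge-K_0$ means that for any four points $p,x_1,x_2,x_3$, the three comparison angles at $p$ in the plane of curvature $-K_0$ have sum at most $2\pi$.

Rauch's comparison theorem holds in Hilbert manifolds [13, 15]. It shows that in small balls the comparison angles do not exceed the angles between the corresponding geodesics. The condition therefore holds locally. By the globalization theorem for complete length spaces [10, Thm. 3.2], it holds on each component of $\mathrm{Imm}^k$.

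Given four shapes, fix a representative $p$ of the first. Choose representatives $x_i$ of the others whose distances from $p$ are arbitrarily close to the quotient distances. Passing to the quotient can only decrease the distances between the $x_i$. Comparison angles are monotone in the opposite side, so the condition descends.

Lifting chains of points in the same way shows that the quotient is a complete length space. ∎

### Metrics with Constant Coefficients

*Proof of Theorem 1.3.* In this proof $G$ denotes the constant coefficient metric, and constants may depend on the $a_j$. Let $J$ be the rotation by $\pi/2$. Then $\xi(c)=Jc$ is a Killing field.

Fix a component, and choose in it smooth unit speed curves $c$ of length $2\pi$ with $c(0)=0$ and with the following properties:

- $u=D_s^nc$ stays bounded on $\{|\theta|\ge1\}$;
- $R=\|u\|_2\to\infty$.

Such curves are obtained by adding $C^1$-small oscillations to a fixed curve near one point, and then rescaling and reparametrizing. Let $X=(\sin\theta,0)$ and $Y=(0,\sin\theta)$. Their $G$-norms do not depend on $c$.

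**Step 1.** Suppose that the sectional curvature is bounded on this component. Let $c(t)$, $0\le t\le1$, be the geodesic with initial velocity $X$, which exists by [9, Thm. 1.1], and put $h=c_t$.

By [9, Sects. 2 and 4], the length $\ell$ stays bounded and $\|D_sh\|_\infty\lesssim1$. Hence $\ell$ is also bounded below, and $\|h\|_\infty+\|c(t)\|_\infty\lesssim1$. Lemmas 2.1 and 2.4 give
$$\big|\partial_t\|D_s^nc\|_2\big|\lesssim1+\|D_s^nc\|_2 .$$
Thus $\xi$ has $G$-norm $O(R)$ along the geodesic.

The restriction of $\xi$ to the geodesic is a Jacobi field, so its second covariant derivative is also $O(R)$. By Taylor's formula, so is its first covariant derivative at $t=0$. Since the covariant derivative of a Killing field is skew-symmetric, the one-form $\xi^\flat=G(\xi,\cdot)$ satisfies
$$
d\xi^\flat(X,Y)=O(R). \tag{8}
$$

**Step 2.** We compute this quantity directly, regarding $X$ and $Y$ as constant vector fields. With $a=\langle D_sX,D_sc\rangle$ we have $D_XD_s=-aD_s$. By (2), $\|D_s^jc\|_2=o(R)$ for $j<n$. Therefore, in $L^2$,
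$$
D_X(D_s^nY)=-(D_s^{n-1}a)\,Y'+o(R)=-\langle X',u\rangle Y'+o(R),\qquad D_Xu=O(R).
$$
The terms of the metric of order less than $n$ contribute $o(R^2)$. It follows that
$$
D_X\big(G_c(Jc,Y)\big)=-a_n\int\langle X',u\rangle\langle Ju,Y'\rangle\,d\theta+o(R^2).
$$
Subtracting the same expression with $X$ and $Y$ exchanged gives
$$
d\xi^\flat(X,Y)=-a_n\int|u|^2\det(X',Y')\,d\theta+o(R^2)
=-a_n\int|u|^2\cos^2\theta\,d\theta+o(R^2).
$$
The last integral is at least $(R^2-C)\cos^21$. This contradicts (8). ∎

## 5. Geodesic Completeness at the Critical Order

Now let $m$ be even and $k=m/2+1$. The first lemma replaces the $L^\infty$-bound of Lemma 4.1.

**Lemma 5.1.** *Let $n\ge m$ and $G^H_f(h,h)\le E$. Then*
$$
\|h\|_\infty+\|\nabla h\|_\infty\le C(m,n,E)\,\log\big(2+\|\nabla^{n+1}h\|_2\big).
$$

*Proof.* Put $p_j=m/(j-1)$ for $2\le j\le k$, so that $p_k=2$ and $p_2=m$. We show by downward induction that $\|\nabla^jh\|_{p_j}\lesssim\sqrt E$. The case $j=k$ is clear.

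For $2\le j<k$ put $a=k-j$. Lemma 2.2 and Hölder's inequality give
$$
\begin{aligned}
\|\nabla^jh\|_{p_j}&\lesssim\|\nabla^{j+1}h\|_{p_{j+1}}+\|\omega\nabla^jh\|_{p_{j+1}}\\
&\lesssim\sqrt E+\|\omega^a\nabla^jh\|_2^{1/a}\,\|\nabla^jh\|_{p_j}^{1-1/a}.
\end{aligned}
$$
Since $\|\omega^a\nabla^jh\|_2\le\sqrt E$, Young's inequality completes the induction. In particular $\|\nabla^2h\|_m\lesssim\sqrt E$.

From here on constants may depend on $E$. We have $\|\omega^{m/2}\nabla h\|_2\le\sqrt E$. Lemma 2.3 with $s=2n$, followed by (2), therefore yields
$$
\|\nabla h\|_\infty\lesssim\log\big(2+\|\nabla^2h\|_{2n}\big)
\lesssim\log\big(2+\|\nabla h\|_\infty+\|\nabla^{n+1}h\|_2\big).
$$
The occurrence of $\|\nabla h\|_\infty$ on the right can be absorbed. Finally, Lemma 2.3 with $s=\infty$ gives $\|h\|_\infty\lesssim1+\|\nabla h\|_\infty$. ∎

Next we compare the velocity with the momentum $p=L_fh$ of either metric.

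**Lemma 5.2.** *Let $n\ge2k-1$, let $U,y,z$ be as in Lemma 2.4, and put $P=\|\nabla^{n+1-2k}p\|_2$. Then*
$$
P\lesssim y+Uz,\qquad y\lesssim P+Uz .
$$

*Proof.* By (4),
$$\nabla^{n+1-2k}p=(-1)^k\nabla^{n+1-2k}\Delta^kh+[h]'_n .$$
With Lemma 2.4 this gives the first estimate.

For any tensor $T$, two integrations by parts and the Gauss equation give
$$
\|\nabla^2T\|_2\lesssim\|\Delta T\|_2+\big\||\nabla^2f|\,|\nabla T|\big\|_2+\big\||\nabla^2f|^2\,|T|\big\|_2 .
$$
Apply this successively to $T_i=\nabla^{n-1-2i}\Delta^ih$ for $i=0,\dots,k-1$. The last two terms are norms of expressions $[h]'_n$. Commuting derivatives, we also have
$$\Delta T_i=\nabla^{n-1-2i}\Delta^{i+1}h+[h]'_n .$$
Hence $y\lesssim P+\sum\|[h]'_n\|_2$. The third estimate of Lemma 2.4 allows us to absorb the multiples of $y$ on the right. ∎

*Proof of Theorem 1.4.* Let $f(t)$ be a smooth geodesic on $[0,T)$, where $T<\infty$, and put $h=f_t$. Its speed is constant, so $G^H_f(h,h)\le E$ for some $E$. Fix $n\ge2k-1$. Constants may now depend on $n$ and $E$, but not on time.

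**Step 1: the energy estimate.** By (5) and Lemma 2.1,
$$
\partial_t\nabla^{n+1-2k}p=[h,h]_n,\qquad\partial_t\nabla^{n+1}f=[h]_n .
$$
Let $[t_0,t_1]\subset[0,T)$, and let $U\ge1$ be a constant bounding $\|h\|_\infty+\|\nabla h\|_\infty$ on this interval. The relative rates of change of $g$ and $\mathrm{vol}$ are $O(U)$. By Lemmas 2.4 and 5.2, for almost every $t$,
$$
P'\lesssim U(P+Uz),\qquad z'\lesssim P+Uz .
$$
Thus $X=P+Uz$ satisfies $X'\lesssim UX$. Lemma 5.2 also gives $y+z\lesssim X\lesssim U(y+z)$. By Gronwall's inequality,
$$
(y+z)(t)\lesssim U\,e^{CU(t-t_0)}\,(y+z)(t_0),\qquad t_0\le t\le t_1. \tag{9}
$$

**Step 2: closing the estimate.** Put
$$Z=\max_{[t_0,t_1]}(2+y+z),\qquad Z_0=2+(y+z)(t_0).$$
By Lemma 5.1 we may take $U=C\log Z$. Then (9) becomes
$$
Z\lesssim Z_0\,Z^{C'(t_1-t_0)}\log Z .
$$
If $t_1-t_0\le1/(4C')$, this implies $Z\lesssim Z_0^2$. The constant $C'$ does not depend on $t_0$. Finitely many such steps therefore bound $y+z$ on $[0,T)$. This holds for every $n\ge2k-1$.

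**Step 3: continuation.** By Lemma 5.1, $h$ and $\nabla h$ are uniformly bounded. Hence the metrics $g(t)$ are uniformly equivalent to $g(0)$.

By Step 2 and (2), each $\nabla^jh$ and $\nabla^jf$, $j\ge1$, is bounded in every $L^q$ with $q<\infty$. The Sobolev embedding for $g(0)$, applied to the pointwise norms of these tensors, shows that they are bounded in $L^\infty$.

Let $\nabla^0$ be the connection at time 0, and put $S=\nabla-\nabla^0$. Then $\partial_tS=[h]_1$, so all $\nabla$-derivatives of $\partial_tS$ are bounded. Converting $j$ derivatives from $\nabla$ to $\nabla^0$ involves only $(\nabla^0)^iS$ with $i<j$. By induction and integration in time, every $(\nabla^0)^jS$ is bounded.

Consequently $f_t$ and $p_t$ are bounded in every $C^j$-norm. So $(f,p)$ converges in $C^\infty$ as $t\to T$. The limit of $f$ is an immersion, because $g(t)\ge c\,g(0)$ for some $c>0$. By Lemma 3.1 the geodesic extends beyond $T$. Reversing time completes the proof. ∎

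**Remark 5.3.** The order in Theorem 1.4 cannot be lowered. Let $1\le k<m/2+1$, and let $\iota:S^m\to\mathbb R^{m+1}$ be the unit sphere. The group $O(m+1)$ acts isometrically for both metrics by $f\mapsto\rho\circ f\circ\rho^{-1}$. The fixed immersions are the multiples of $\iota$, so by Lemma 3.1 the ray $\{r\iota:r>0\}$ is a geodesic up to parametrization.

For $r\le1$ its length element is at most $Cr^{m/2-k}\,dr$, which is integrable at $r=0$. Hence the sphere shrinks to a point in finite time.
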